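# Sharp hairpin asymptotics and Odijk's law for the wormlike chain in a narrow tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the wormlike chain of persistence length $L_p$ confined to a circular tube of radius $R\ll L_p$. The chain runs along the axis and reverses its direction only through rare hairpins. We prove that the correlation length $g$ of its direction, called the global persistence length, satisfies
$$g\sim C_*^{-1}L_p\,(L_p/R)^{5/6}\exp(A^2L_p/R),\qquad A^2=1.4355\ldots$$
The constant $C_*$ is expressed through the principal eigenfunction of the Kolmogorov diffusion absorbed outside the unit disk. The exponent $5/6$ reflects the grazing contact of the hairpin with the wall. We also prove Odijk's laws for the confinement free energy and the extension, with their exact constants.

## 1 Introduction

Let $X_s=(y_s,n_s)$ be the process in $\mathbb R^2\times\mathbb S^2$ solving
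$$dy_s=n_s^\perp\,ds,\qquad dn_s=\sqrt\varepsilon\,(I-n_sn_s^{T})\,dW_s-\varepsilon n_s\,ds,\tag{1.1}$$
where $n=(n^\perp,n_3)$ and $W$ is a Brownian motion in $\mathbb R^3$. This is the *wormlike chain*, or kinetic Brownian motion, the standard model of a semiflexible polymer such as DNA. Here $s$ is arclength, $n_s$ is the unit tangent, and $y_s$ is the position transverse to the axis $e_3$. Lengths are measured in units of the tube radius $R$, and $\varepsilon=R/L_p$.

We study the chain conditioned to stay in the tube $\{|y|<1\}$ as $\varepsilon\to0$. Two quantities describe it: the free energy $\lambda_0$ per unit length, and the *global persistence length* $g$, the decay length of the correlations of $n_3$.

Odijk [13] predicted that $\lambda_0$ has order $\varepsilon^{1/3}$. Burkhardt [2] related the constant to a randomly accelerated particle by a small-angle approximation, and it was computed numerically in [19]. Hryniv and Velenik [8] proved bounds on the confinement free energy for a class of effective models. In these descriptions the chain cannot turn back.

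The problem of computing $g$ was raised by Odijk [14]. This length is a basic input in the theory of DNA extension in nanochannels, which underlies genome mapping [17]. The mechanical theory of [14] overestimates the values found in simulations [12, 18], and Chen [3] computed $g$ numerically from the Green function of the chain. It is understood in this literature that $\log g$ should be governed by the bending energy of an optimal hairpin. To our knowledge even this has not been proved, and the correct prefactor has not been identified.

We prove that
$$R/g\sim C_*\,\varepsilon^{11/6}e^{-A^2/\varepsilon}.\tag{1.2}$$
The usual proofs of Eyring–Kramers laws do not apply. There is no potential barrier and no saddle point, the generator is degenerate, and the optimal path touches an absorbing boundary tangentially at both ends.

Let us explain the exponent in (1.2) by cutting the hairpin at its apex. Each half meets the wall at a distance of order $\varepsilon$. From such a distance $d$, the chain returns to the bulk with probability of order $d^{1/6}$. This gives each half a prefactor $\varepsilon^{5/6}$. The apex fluctuates by $\varepsilon^{1/2}$ along the diameter spanned by the hairpin. It fluctuates by the larger amount $\varepsilon^{1/3}$ across that diameter, because tilting the hairpin about its two contact points has no quadratic cost. Typical tangents fill a solid angle of order $\varepsilon^{2/3}$. The total exponent is $2\cdot\frac56+\frac12+\frac13-\frac23=\frac{11}6$.

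The contact with the wall is analysed with the harmonic function of integrated Brownian motion on the half-line [7] and the associated limit theorems [1, 5]. Combining this function with a strong approximation is the method of Denisov and Wachtel [5]. Ramil [16] used it as a martingale, together with a Girsanov transformation, to estimate Langevin exit probabilities in an interval, and we use these two devices for the curved wall. Expansions at the grazing set of a fixed kinetic equation were obtained by Kim and Weidner [10]. Here we need asymptotics at a distance from the wall that shrinks with $\varepsilon$.

**Notations.** Positive constants $c,C$ do not depend on $\varepsilon$ and may change from line to line. We write $O(\varepsilon^\infty)$ for a quantity that is $O(\varepsilon^N)$ for all $N$. We set
$$A=\int_0^{\pi/2}\sqrt{\cos\vartheta}\,d\vartheta=\sqrt{2/\pi}\;\Gamma(3/4)^2=1.1981\ldots$$

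## 2 Main results

### 2.1 Model

Let $D$ be the open unit disk, $\mathcal M=D\times\mathbb S^2$ and $\mathcal M^+=\mathcal M\cap\{n_3>0\}$. We call $\Sigma=\mathbb R^2\times\mathbb S^1=\{n_3=0\}$ the equator, and set
$$\tau=\inf\{s:y_s\notin D\},\qquad\sigma=\inf\{s:X_s\in\Sigma\}.$$
Let $P_s$ be the semigroup of $X$ killed at $\tau$, and $P_s^+$ the semigroup on $\mathcal M^+$ killed at $\tau\wedge\sigma$.

The generator $n^\perp\cdot\nabla_y+\frac\varepsilon2\Delta_{\mathbb S^2}$ satisfies the parabolic Hörmander condition. Hence $X$ has a smooth transition density $p_s$, which is bounded because the speed is bounded and the dynamics is translation invariant. The killed semigroups are therefore Hilbert–Schmidt and strong Feller. By the support theorem they are positivity improving for large $s$. Jentzsch's theorem gives simple dominant eigenvalues, with bounded, smooth, positive eigenfunctions:
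$$P_s\phi=e^{-\lambda_0s}\phi\ \text{ on }\mathcal M,\qquad P^+_su=e^{-\lambda_1s}u\ \text{ on }\mathcal M^+,\qquad0<\lambda_0\le\lambda_1.$$
We normalise $\phi(0,e_3)=u(0,e_3)=1$ and extend both functions by zero. They are invariant under isometries fixing $e_3$, and $\phi$ is even in $n_3$.

Time reversal gives $p_s((y,n),(y',n'))=p_s((y',-n'),(y,-n))$, and the same identity holds after killing at $\tau$. The adjoint eigenfunctions are thus $\phi^*$ and $u^*$, where $f^*(y,n)=f(y,-n^\perp,n_3)$.

The infinitely long confined chain is the stationary process $\mathbb Q$ with semigroup $f\mapsto e^{\lambda_0s}\phi^{-1}P_s(\phi f)$ and marginal proportional to $\phi\phi^*$. By the reflection principle, $P_sf=P_s^+f$ on $\mathcal M^+$ when $f$ is odd in $n_3$. Applying this to $f=n_3\phi$ gives, for some $c_\varepsilon>0$,
$$\mathbb E^{\mathbb Q}[n_3(0)\,n_3(s)]\sim c_\varepsilon e^{-(\lambda_1-\lambda_0)s}\qquad(s\to\infty).$$
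In physical units, therefore, $g=R/(\lambda_1-\lambda_0)$.

Finally, let $(\widehat Y,\widehat V)$ be the Kolmogorov diffusion $d\widehat Y=\widehat V\,dt$, $d\widehat V=dB$ in $\mathbb R^2\times\mathbb R^2$, killed when $\widehat Y$ leaves $D$. By [11], its semigroup has a bounded, continuous, positive eigenfunction $\Phi$ on $D\times\mathbb R^2$, with eigenvalue $e^{-\Lambda t}$. Up to a factor, this is its only bounded nonnegative eigenfunction. We normalise $\Phi(0,0)=1$, extend $\Phi$ by zero, and set $\Phi^*(y,v)=\Phi(y,-v)$.

### 2.2 Free energy and global persistence length

For $f\in\{\phi,u\}$ we write $f(y,v)$ for the value of $f$ at the point with $n^\perp=\varepsilon^{1/3}v$ and $n_3\ge0$.

**Theorem 2.1 (Odijk's law).** *As $\varepsilon\to0$, both $\lambda_0$ and $\lambda_1$ are asymptotic to $\Lambda\varepsilon^{1/3}$. For $f\in\{\phi,u\}$, we have $f(y,v)\le Ce^{-c|v|^3}$, and $f\to\Phi$ locally uniformly on $D\times\mathbb R^2$. Moreover,*
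$$\int_{\mathcal M^+}u^*\phi\sim\varepsilon^{2/3}\!\int\Phi\Phi^*,\qquad\mathbb E^{\mathbb Q}\big[1-|n_3|\big]\sim\frac{\varepsilon^{2/3}}2\,\frac{\int|v|^2\Phi\Phi^*}{\int\Phi\Phi^*}.\tag{2.1}$$

Our main result is the following.

**Theorem 2.2 (Global persistence length).** *The limit*
$$\varrho(w)=\lim_{d\downarrow0}d^{-1/6}\,\Phi\big((1-d)e_1,\,we_2\big)$$
*exists and is a positive, even, continuous, square integrable function of $w\in\mathbb R$. As $\varepsilon\to0$,*
$$\lambda_1-\lambda_0\sim C_*\,\varepsilon^{11/6}e^{-A^2/\varepsilon},\qquad C_*=\frac{18^{2/3}\sqrt\pi\;\Gamma(4/3)^2}{A^3}\cdot\frac{\int_{\mathbb R}\varrho(w)^2\,dw}{\int_{D\times\mathbb R^2}\Phi\Phi^*}.$$

**Remark 2.3 (Scope).** The results concern the ideal chain, without self-avoidance, which is the setting in which $g$ is defined [14, 17]. The amplitude denoted by $A_\circ$ in [19] equals $2^{2/3}\Lambda$. Like $\Lambda$, the constant $C_*$ is determined by a parameter-free problem, but we do not have a closed form for it.

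The proof of Theorem 2.2 rests on the values of the eigenfunctions on the equator. For $x=(y,\omega)\in\Sigma$, let $a=y\cdot\omega$ and let $z$ be the component of $y$ orthogonal to $\omega$. Set
$$\xi=\frac a{\varepsilon^{1/2}},\qquad\zeta=\frac z{\varepsilon^{1/3}},\qquad S(a)=\frac{A^2}{2\,(1-\min(a,2/3))},\qquad\Psi(x)=\varepsilon^{5/6}e^{-S(a)/\varepsilon}.$$
Since $u$ vanishes on $\Sigma$, we replace it by $U_s(x)=\mathbb E_x[u(X_s)]$, where $X$ is not killed. Throughout, $r=\varepsilon^{9/10}$.

**Proposition 2.4 (Half hairpin).** *The following hold uniformly in $s\in[r,2r]$.*

1. *On $\Sigma$, $\;\phi+U_s\le C\Psi\,(1+|\zeta|)^{-2}$.*
2. *Uniformly for bounded $(\xi,\zeta)$, we have $\phi/\Psi\to2\Theta(\zeta)$ and $U_s/\Psi\to\Theta(\zeta)$, where*
$$\Theta(\zeta)=\frac{2^{-5/6}\,\Gamma(7/6)}{\pi A\operatorname{Ai}(0)}\,\varrho(A\zeta/2).$$

Section 3 proves Theorem 2.1 and describes the eigenfunctions at the wall. Section 4 proves Proposition 2.4. Section 5 deduces Theorem 2.2 from a flux identity.

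## 3 Estimates on the deflection scale

In this section we use the rescaled process $Y_t=y_{\varepsilon^{-1/3}t}$, $V_t=\varepsilon^{-1/3}n^\perp_{\varepsilon^{-1/3}t}$. We keep the letters $\tau,\sigma$ for the rescaled hitting times. The letter $f$ stands for $\phi$ or $u$, and $\Lambda_\varepsilon$ for $\varepsilon^{-1/3}\lambda_0$ or $\varepsilon^{-1/3}\lambda_1$ respectively. Thus
$$f(y,v)=e^{\Lambda_\varepsilon t}\,\mathbb E[f(Y_t,V_t);\,\tau>t],\tag{3.1}$$
with the additional condition $\sigma>t$ when $f=u$.

### 3.1 Proof of Theorem 2.1

The exponential martingale inequality applied to (1.1) gives
$$\mathbb P\Big(\sup_{s'\le s}|n_{s'}-n_0|\ge\delta\Big)\le Ce^{-c\delta^2/(\varepsilon s)}.\tag{3.2}$$

**Lemma 3.1 (Tails and coupling).** *We have $\mathbb P_{(y,v)}(\tau>1)\le Ce^{-c|v|^3}$. If $|v|\le\varepsilon^{-1/30}$, the process can be coupled with the free Kolmogorov diffusion started at $(y,v)$ so that, outside an event of probability $O(\varepsilon^\infty)$, we have $\sigma>1$ and*
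$$|V_t-\widehat V_t|\le\varepsilon^{1/2},\qquad|Y_t-\widehat Y_t|\le\varepsilon^{1/2}t\qquad(t\le1).$$

*Proof.* Let $|v|\ge4$. To remain in the tube, $n$ must move by $|n_0^\perp|/2$ within arclength $4/|n_0^\perp|\le\varepsilon^{-1/3}$. The first claim follows from (3.2).

Before time $\sigma$, there is a planar Brownian motion $B$ such that
$$dV=(I-\varepsilon^{2/3}VV^T)^{1/2}dB-\varepsilon^{2/3}V\,dt.$$
While $|V|\le2\varepsilon^{-1/30}$, the process $V-v-B$ has drift $O(\varepsilon^{19/30})$ and bracket $O(\varepsilon^{6/5})$. The exponential martingale inequality, applied to this process and to $B$, gives the second claim. ∎

*Proof of Theorem 2.1.* We temporarily normalise $\sup f=1$.

**Step 1: Uniform bounds.** Let $\mathcal C=\{|y|\le1/2,\ |v|\le1\}$. By the coupling and the support theorem,
$$\mathbb P_x\big(\tau\wedge\sigma>1,\ (Y_1,V_1)\in\mathcal C\big)\ge c\qquad(x\in\mathcal C).$$
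Evaluating (3.1) at a minimiser of $f$ on $\mathcal C$ gives $\Lambda_\varepsilon\le C$. Then (3.1) and Lemma 3.1 give $f\le Ce^{-c|v|^3}$.

**Step 2: Compactness.** The function $f$ solves
$$v\cdot\nabla_yf+\tfrac12(I-\varepsilon^{2/3}vv^T):\nabla_v^2f-\varepsilon^{2/3}v\cdot\nabla_vf=-\Lambda_\varepsilon f.$$
By [6], bounded solutions of kinetic equations with uniformly elliptic bounded diffusion matrix, bounded drift and bounded source satisfy interior Hölder estimates depending only on these bounds. Along a subsequence, therefore, $\Lambda_\varepsilon\to\Lambda'$ and $f\to\Phi'$ locally uniformly on $D\times\mathbb R^2$.

**Step 3: Identification.** For $y\in D$, the function $\rho\mapsto\mathbb P(\max_{[0,t]}|\widehat Y|\le\rho)$ is log-concave and positive for $\rho>|y|$. It is therefore continuous at $\rho=1$. The coupling now lets us pass to the limit in (3.1), so $\Phi'$ is an eigenfunction of the killed Kolmogorov semigroup.

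To see that $\Phi'\neq0$, choose $x_\varepsilon$ with $f(x_\varepsilon)\ge1/2$. These points are bounded by Step 1, so we may assume $x_\varepsilon\to x$. Drop the killing in (3.1) and use that $(\widehat Y_1,\widehat V_1)$ has a density. This gives $1/2\le e^{\Lambda'}\mathbb E_x[\Phi'(\widehat Y_1,\widehat V_1)]$.

Hence $\Lambda'=\Lambda$ and $\Phi'$ is a positive multiple of $\Phi$. This holds along every convergent subsequence, so we may return to the normalisation $f(0,0)=1$. Finally, $dn=\varepsilon^{2/3}dv/|n_3|$ and $f=O(\varepsilon^\infty)$ for $|n^\perp|\ge1/2$. Dominated convergence gives (2.1). ∎

### 3.2 Behaviour at the wall

Let $\Pi$ be a real Brownian motion, $dQ=\Pi\,dt$, and let $\tau_0$ be the hitting time of zero by $Q$. We use the following published facts.

- There is a positive continuous function $h$ on $(0,\infty)\times\mathbb R$ such that $h(Q_t,\Pi_t)\mathbf 1_{\tau_0>t}$ is a martingale. It satisfies $h(\rho^3q,\rho p)=\rho^{1/2}h(q,p)$, and $h(q,p)\ge c\sqrt p$ for $p>0$. See [7] and [5, Lemma 6].
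- For fixed $(q,p)$, $\mathbb P_{(q,p)}(\tau_0>t)\sim\varkappa\,h(q,p)\,t^{-1/4}$ as $t\to\infty$, with $\varkappa>0$ [7].
- The law of $(Q_1,\Pi_1)$ given $\tau_0>1$ has a weak limit as $(q,p)\to(0,0)$ with $p\ge0$ [1, Proposition 1].

Scaling and monotonicity in the starting point yield two consequences. First,
$$\mathbb P_{(q,p)}(\tau_0>1)\le C\big(q^{1/6}+p_+^{1/2}\big).\tag{3.3}$$
Second, if $q\to0$ and $p=o(q^{1/3})$, then
$$q^{-1/6}\,\mathbb P_{(q,p)}\big((Q_t,\Pi_t)\in\cdot\,,\ \tau_0>t\big)\Rightarrow N_t.\tag{3.4}$$
Here $N_1$ is a finite nonzero measure, and $N_t$ is $t^{-1/4}$ times its image under $(q,p)\mapsto(t^{3/2}q,t^{1/2}p)$. The sign of $p$ is irrelevant in (3.4), since the survival events are nested and their probabilities are asymptotically equal. The martingale property gives $\int\sqrt{p_+}\,dN_1<\infty$.

**Proposition 3.2 (Grazing behaviour).** *The function $\varrho$ has the properties stated in Theorem 2.2. Moreover:*

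1. *For $y\in D$, $\;f(y,we_2)\le C(1-y_1+\varepsilon)^{1/6}(1+|w|)^{-4}$.*
2. *If $c\varepsilon\le d\le C\varepsilon$, $p=o(\varepsilon^{1/3})$ and $w_\varepsilon\to w$, then $d^{-1/6}f\big((1-d)e_1,\,pe_1+w_\varepsilon e_2\big)\to\varrho(w)$.*

*Proof.* Set $Q=1-\widehat Y^1$ and $Q^\pm_s=Q_s\pm\varepsilon^{1/2}s$. These are integrated Brownian motions, with velocities $\Pi$ and $\Pi^\pm$, and they are independent of $\widehat Y^2$.

**Step 1: Upper bound.** We have $f\le C\,\mathbb P(\tau>1)$. For $|w|>\varepsilon^{-1/30}$, Lemma 3.1 gives the claim. Otherwise, up to probability $O(\varepsilon^\infty)$, survival forces $Q^+>0$ on $[0,1]$ and $|\widehat Y^2_1|\le2$. Independence and (3.3) prove part 1.

**Step 2: Removing the curvature.** Consider the starting point of part 2. Fix $t\in(0,1]$ and let $\gamma=(|w|+2)^2$. Define
$$E^+=\{Q^+>0\text{ on }[0,t]\},$$
$$E^-=\Big\{Q_s^->\gamma s^2,\quad\Pi_s\le\tfrac1{2t},\quad|B_s^2|\le1\quad\text{for all }s\le t\Big\}.$$
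On the coupling event, $E^-\subset\{\tau>t\}\subset E^+$. Indeed, on $E^-$ we have $(Y^2_s)^2<1-Y^1_s<1$, which implies $|Y_s|<1$.

We claim that
$$\limsup_{\varepsilon\to0}\;d^{-1/6}\,\mathbb P(E^+\setminus E^-)\le\delta(t),\qquad\delta(t)\xrightarrow[t\to0]{}0,\tag{3.5}$$
locally uniformly in $w$. We treat the three conditions defining $E^-$ separately.

By independence, failure of the condition on $B^2$ contributes at most $Ct^{-1/4}e^{-1/(2t)}$. By the maximal inequality for the martingale $h(Q^+,\Pi^+)\mathbf 1_{\tau_0>\cdot}$, failure of the condition on $\Pi$ contributes at most $C\sqrt t$.

For the first condition, Girsanov's theorem gives
$$\mathbb P(Q^-_s>\gamma s^2\text{ for }s\le t)=\mathbb E\Big[e^{-2\gamma(\Pi^-_t-\Pi^-_0)-2\gamma^2t};\ Q^->0\text{ on }[0,t]\Big].$$
By (3.4), applied to $Q^+$ and $Q^-$, its failure contributes at most
$$t^{-1/4}\int\min\big(1,\ 2\gamma\sqrt t\,p_++2\gamma^2t\big)\,dN_1.$$
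This tends to zero by dominated convergence, since $\int\sqrt{p_+}\,dN_1<\infty$. This proves (3.5).

**Step 3: The limit.** By (3.4), the measures $d^{-1/6}\mathbb P((Y_t,V_t)\in\cdot\,,E^+)$ converge weakly to a measure $\mu_{t,w}$. It is the product of an image of $N_t$ with the Gaussian law of $(\widehat Y^2_t,\widehat V^2_t)$, so it does not charge $\partial D\times\mathbb R^2$.

By (3.1), (3.5) and Theorem 2.1, every limit point of $d^{-1/6}f$ lies within $C\delta(t)$ of $e^{\Lambda t}\int\Phi\,d\mu_{t,w}$. Letting $t\to0$ shows that $d^{-1/6}f$ converges, with limit
$$\lim_{t\to0}\int\Phi\,d\mu_{t,w}.$$
The last limit is locally uniform in $w$, hence continuous. The same argument applies to $\Phi$ itself, with no coupling error, and identifies the limit as $\varrho(w)$. Evenness follows by symmetry, and square integrability from part 1.

It remains to prove positivity. Choose $t$ so small that $m:=|N_t|-\delta(t)>0$. Choose a compact $\mu_{t,w}$-continuity set $\mathcal C\subset D\times\mathbb R^2$ with $\mu_{t,w}((\overline D\times\mathbb R^2)\setminus\mathcal C)<m/2$. Then
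$$\liminf d^{-1/6}\,\mathbb P\big((Y_t,V_t)\in\mathcal C,\ \tau>t\big)\ge m/2,$$
so $\varrho(w)\ge\frac m2\min_{\mathcal C}\Phi>0$. ∎

## 4 Half hairpin estimates

We return to the arclength $s$. By rotation invariance, we may start from $n_0=e_1$ and $y_0=(1-q,z)$, so that $q=1-a$. Use polar coordinates around $e_1$:
$$n=(\cos\vartheta,\ \sin\vartheta\sin\beta,\ \sin\vartheta\cos\beta).$$
The angle $\vartheta$ is a diffusion with generator $\frac\varepsilon2(\partial^2+\cot\vartheta\,\partial)$, started at $0$. Given $\vartheta$, the increments of $\beta$ are those of a Brownian motion run with the clock $\varepsilon\int ds/\sin^2\vartheta_s$. Set
$$T=\inf\{s:\vartheta_s=\pi/2\},\qquad I_s=\int_0^s\cos\vartheta,\qquad y_s=(1-q_s,z_s),\qquad q_s=q-I_s.$$
The law of $n$ is invariant under rotations about $e_1$. Consequently **$\beta_T$ is uniform, and independent of $\vartheta$ and of the increments $(\beta_s-\beta_T)_{s\le T}$.**

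### 4.1 A change of measure

Let $H_K$ solve
$$H''+\cot\vartheta\,H'=K\cos\vartheta\,H,\qquad H(0)=1,\quad H'(0)=0.$$
For $K>0$ it is increasing on $[0,\pi/2]$. For $q\in[1/4,3]$, put
$$\kappa=\frac{A^2}{2q^2},\qquad K=\frac{2\kappa}{\varepsilon^2}.$$
Then $e^{-\kappa I_s/\varepsilon}H_K(\vartheta_s)$, stopped at $T$, is a bounded martingale. It defines a probability $\widetilde{\mathbb P}$ on the $\sigma$-field at time $T$, with
$$d\mathbb P=\mathcal Z\,e^{-\kappa q_T/\varepsilon}\,d\widetilde{\mathbb P},\qquad\mathcal Z=\frac{e^{\kappa q/\varepsilon}}{H_K(\pi/2)}.\tag{4.1}$$
The conditional law of $\beta$ given $\vartheta$ is unchanged. Under $\widetilde{\mathbb P}$,
$$d\vartheta=b(\vartheta)\,ds+\sqrt\varepsilon\,dB,\qquad b=\varepsilon\big(H_K'/H_K+\tfrac12\cot\vartheta\big).$$

The next three lemmas hold uniformly in $q\in[1/4,3]$. They are proved in Section 4.3.

**Lemma 4.1 (Normalisation and drift).** *As $K\to\infty$,*
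$$H_K(\pi/2)\sim\sqrt2\operatorname{Ai}(0)\,K^{-1/6}e^{A\sqrt K},\qquad\text{so that}\qquad\mathcal Z\sim\frac{(A/\varepsilon q)^{1/3}}{\sqrt2\operatorname{Ai}(0)}\,e^{-A^2/(2\varepsilon q)}.$$
*Moreover, $b\to\sqrt{2\kappa\cos\vartheta}$ locally uniformly on $(0,\pi/2)$, and $b\ge c\,(\cos\vartheta+\varepsilon^{2/3})^{1/2}$ on $(0,\pi/2]$.*

**Lemma 4.2 (Local limit theorem).** *Under $\widetilde{\mathbb P}$, the density of $q_T/\sqrt\varepsilon$ converges uniformly to the centred Gaussian density of variance $q^3/A^2$.*

**Lemma 4.3 (Typical paths).** *From any initial angle $\vartheta_0<\pi/2$,*
$$\widetilde{\mathbb P}(T>s)\le\exp\Big(-c\,\varepsilon^{-1/3}\big(s-C\sqrt{\pi/2-\vartheta_0}\big)\Big).\tag{4.2}$$
*For $\vartheta_0=0$, there is an event $\mathcal G$, determined by $\vartheta$ and the increments of $\beta$, with $\widetilde{\mathbb P}(\mathcal G^c)=O(\varepsilon^{10})$, on which:*

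- (G1) *$T\le C$, and $\vartheta_s\ge c\min(s,1)$ for $s\in[r,T]$;*
- (G2) *$|\beta_s-\beta_T|\le\varepsilon^{0.48}s^{-1/2}$ for $s\in[r,T]$;*
- (G3) *$\cos\vartheta_s\ge c\,\varepsilon^{2/5}$ for $s\le T-\frac12\varepsilon^{1/5}$;*
- (G4) *$\int_0^T\sin\vartheta_s\,ds=2q/A+o(1)$, with a deterministic error bound.*

### 4.2 Proof of Proposition 2.4

**Step 1: Stopping at $T$.** Since $1\le H_K\le H_K(\pi/2)$, the change of measure and (4.2) give
$$\mathbb P(T>t,\ I_t\le3)\le C_\varepsilon e^{-c\varepsilon^{-1/3}t}.$$
As $\lambda_1=O(\varepsilon^{1/3})$, we may stop the eigenfunction martingales at $T\wedge t$ and let $t\to\infty$. This yields
$$\phi(x)=\mathbb E\big[e^{\lambda_0T}\phi(X_T);\ \tau>T\big],\tag{4.3}$$
$$U_s(x)=\mathbb E\big[e^{\lambda_1(T-s)}u(X_T);\ T>s,\ X\in\mathcal M^+\text{ on }[s,T]\big]+O\big(e^{-c/(\varepsilon r)}\big).\tag{4.4}$$
The error bounds $\mathbb P(T\le2r)$ through (3.2), and is negligible. By (4.2), we also have $\widetilde{\mathbb E}\,e^{2\lambda_1T}\le C$.

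Both $\phi$ and $U_s$ vanish if $|y|>1+2r$. We may thus assume $q\le3$ and $(1+|\zeta|)^{-2}\ge c\varepsilon^{2/3}$.

If $q<1/4$, then $y_T\in D$ forces $I_T<1/4$. Using (4.1) with parameter $1/4$, we bound (4.3) and (4.4) by $C\varepsilon^{-1/3}e^{-2A^2/\varepsilon}$. Since $S\le3A^2/2$, this proves part 1 in that case.

From now on $q\in[1/4,3]$, and we apply (4.1). By the Cauchy–Schwarz inequality, $\mathcal G^c$ contributes $O(\mathcal Z\varepsilon^5)$, which is negligible. On $\mathcal G$, the factors $e^{\lambda_iT}$ equal $1+o(1)$.

**Step 2: The contact point.** Define
$$Z=\int_0^T\sin\vartheta_s\,e^{i(\beta_s-\beta_T)}\,ds.$$
This variable is independent of $\beta_T$, and
$$z_T=z+|Z|\sin(\beta_T+\arg Z).\tag{4.5}$$
On $\mathcal G$, (G2) and (G4) give $|Z|=2q/A+o(1)$ and $\arg Z=O(\varepsilon^{0.48})$. Put
$$\alpha=q_T/\varepsilon,\qquad\eta=z_T/\sqrt\varepsilon,\qquad w=\varepsilon^{-1/3}\sin\beta_T.$$
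We have $n_T=(0,\sin\beta_T,\cos\beta_T)$, and $y_T\in D$ implies $\eta^2<2\alpha$. So part 1 of Proposition 3.2 gives, for $f\in\{\phi,u\}$,
$$f(X_T)\le C\varepsilon^{1/6}(1+\alpha)^{1/6}(1+|w|)^{-4}\,\mathbf 1_{\eta^2<2\alpha}.\tag{4.6}$$
By Lemma 4.2, the density of $\alpha$ under $\widetilde{\mathbb P}$ is at most $C\sqrt\varepsilon$.

**Step 3: Upper bound.** We average (4.6) over $\beta_T$, on $\mathcal G$.

Where $|\sin\beta_T|\ge1/2$, we have $(1+|w|)^{-4}\le C\varepsilon^{4/3}$. This part contributes $O(\varepsilon^2)$ to $\widetilde{\mathbb E}[e^{-\kappa\alpha}f(X_T);\mathcal G]$.

Where $|\sin\beta_T|<1/2$, formula (4.5) gives $|\partial z_T/\partial\beta_T|\ge c$. The condition $\eta^2<2\alpha$ therefore restricts $\beta_T$ to a set of measure at most $C\sqrt{\varepsilon\alpha}$. On this set, (4.5) also gives $1+|\zeta|\le C(1+|w|)(1+\alpha)^{1/2}$. Hence
$$\widetilde{\mathbb E}\big[e^{-\kappa\alpha}f(X_T);\mathcal G\big]\le\frac{C\varepsilon^{7/6}}{(1+|\zeta|)^2}\int_0^\infty(1+\alpha)^2e^{-\kappa\alpha}\,d\alpha+C\varepsilon^2.$$
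Since $\mathcal Z\le C\varepsilon^{-1/3}e^{-S(a)/\varepsilon}$, part 1 follows.

**Step 4: The constraints before $T$.** Now let $(\xi,\zeta)$ be bounded, so that $q\to1$ and $\kappa\to A^2/2$. By Step 3 we may discard the event $|\sin\beta_T|\ge1/2$. On its complement, within $\mathcal G$, the joint density of $(\alpha,\eta)$ is at most $C\varepsilon$. By (4.6), we may then restrict $(\alpha,\eta)$ to a compact subset of $\{\alpha>\eta^2/2\}$, at the cost of an arbitrarily small multiple of $\varepsilon^{7/6}$.

On this compact set, (4.5) gives $w=-A\zeta/2+o(1)$. We check that the path stays in the tube, that is, $z_s^2<2q_s-q_s^2$ for all $s\le T$.

- Suppose $T-s\le\varepsilon^{1/5}$. Then (G2) gives $|z_s-z_T|\le C\varepsilon^{1/3+1/5}=o(\sqrt\varepsilon)$, while $q_T\le q_s<1$. The inequality follows from $\alpha-\eta^2/2\ge c$.
- Suppose $T-s>\varepsilon^{1/5}$. Then (G3) gives $c\varepsilon^{3/5}\le q_s\le3/2$, while (G2) gives $z_s^2=O(\varepsilon^{2/3})$.

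There are two branches, with $\beta_T$ close to $0$ or to $\pi$. On the first, (G1) and (G2) give $n_3>0$ throughout $[r,T]$. The path constraints in (4.3) and (4.4) therefore hold automatically on this branch. The second branch contributes the same amount to $\phi$ by symmetry, and nothing to $U_s$.

**Step 5: Asymptotics.** Consider the first branch. The distance of $y_T$ to the wall is $\varepsilon(\alpha-\eta^2/2+o(1))$. Rotate $y_T$ onto the first axis. The angle of rotation is $O(\sqrt\varepsilon)$, so the rescaled velocity becomes $O(\sqrt\varepsilon)e_1+(w+o(1))e_2$. Part 2 of Proposition 3.2 gives
$$f(X_T)=\varepsilon^{1/6}(\alpha-\eta^2/2)^{1/6}\big(\varrho(A\zeta/2)+o(1)\big).$$
By Lemma 4.2, the density of $\alpha$ is asymptotic to $A\sqrt{\varepsilon/2\pi}$. By (4.5), the conditional density of $\eta$ on this branch is asymptotic to $A\sqrt\varepsilon/(4\pi)$. Finally,
$$\iint e^{-A^2\alpha/2}(\alpha-\eta^2/2)_+^{1/6}\,d\alpha\,d\eta=\sqrt{2\pi}\;\Gamma(7/6)\,(2/A^2)^{5/3}.$$
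The contribution of the first branch is thus asymptotic to
$$\mathcal Z\,\varepsilon^{7/6}\,\frac{2^{-1/3}\Gamma(7/6)}{\pi A^{4/3}}\,\varrho(A\zeta/2).$$
By Lemma 4.1, this is asymptotic to $\Psi\,\Theta(\zeta)$, which proves part 2. ∎

### 4.3 Proofs of the lemmas

*Proof of Lemma 4.1.* The function $\mathsf H=\sqrt{\sin\vartheta}\,H_K$ satisfies $b=\varepsilon\,\mathsf H'/\mathsf H$ and
$$\mathsf H''=\Big(K\cos\vartheta-\frac14-\frac1{4\sin^2\vartheta}\Big)\mathsf H.$$
Define $\theta_1=\int_0^\vartheta\sqrt{\cos}$, and define $\theta_2$ by $\frac23\theta_2^{3/2}=A-\theta_1$. In the variable $\theta_i$, the function $|\theta_i'|^{1/2}\mathsf H$ solves a Schrödinger equation. Its potential is $K-1/(4\theta_1^2)+O(1)$ on $(0,\pi/3]$ for $i=1$, and $K\theta_2+O(1)$ on $[\pi/6,\pi/2]$ for $i=2$.

We use the uniform Bessel and Airy approximations for such equations [15, Chapters 11 and 12]. They give the solutions and their first derivatives with relative error $o(1)$. On $(0,\pi/3]$,
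$$\mathsf H\sim(\theta_1/\theta_1')^{1/2}\,\mathrm I_0(\sqrt K\theta_1),$$
where $\mathrm I_0$ is the modified Bessel function. On $[\pi/6,\pi/2]$, $\mathsf H$ is a combination of solutions asymptotic to $|\theta_2'|^{-1/2}\operatorname{Ai}(K^{1/3}\theta_2)$ and $|\theta_2'|^{-1/2}\operatorname{Bi}(K^{1/3}\theta_2)$.

Match values and derivatives at $\pi/6$. The second component is relatively $o(1)$ there. It remains so up to $\pi/2$, because $\operatorname{Bi}/\operatorname{Ai}$ and $\operatorname{Bi}'/|\operatorname{Ai}'|$ are increasing on $[0,\infty)$. Using $\mathrm I_0(x)\sim e^x/\sqrt{2\pi x}$ and $\operatorname{Ai}(x)\sim e^{-2x^{3/2}/3}/(2\sqrt\pi x^{1/4})$, we obtain
$$\mathsf H\sim\sqrt2\,K^{-1/6}e^{A\sqrt K}\,|\theta_2'|^{-1/2}\operatorname{Ai}(K^{1/3}\theta_2)\qquad\text{on }[\pi/6,\pi/2].$$
At $\pi/2$ we have $\theta_2=0$ and $|\theta_2'|=1$, which gives the first claim. The claims on $b$ follow by taking logarithmic derivatives. For the lower bound, use $\mathrm I_0'/\mathrm I_0+1/(2x)\ge c$ and $-\operatorname{Ai}'/\operatorname{Ai}\ge c\sqrt{1+x}$ for $x>0$. ∎

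*Proof of Lemma 4.2.* For real $\theta$, let $K'=K(1-\theta\sqrt\varepsilon/\kappa)$. By Lemma 4.1,
$$\widetilde{\mathbb E}\,e^{-\theta q_T/\sqrt\varepsilon}=e^{-\theta q/\sqrt\varepsilon}\,\frac{H_K(\pi/2)}{H_{K'}(\pi/2)}\longrightarrow e^{\theta^2q^3/(2A^2)}.$$
This gives weak convergence.

We upgrade it using a classical representation of diffusion hitting times [9]. The map $K\mapsto H_K(\pi/2)$ is entire of order at most $1/2$. Its zeros are negative, since at a zero
$$\int_0^{\pi/2}|H'|^2\sin\vartheta\,d\vartheta+K\int_0^{\pi/2}|H|^2\sin\vartheta\cos\vartheta\,d\vartheta=0.$$
Hadamard's theorem gives $H_K(\pi/2)=\prod_j(1+K/\mu_j)$ with $\mu_j>0$. Since $\mathbb E\,e^{-\varepsilon KI_T/2}=1/H_K(\pi/2)$, the variable $I_T$ is a sum of independent exponential variables. Its density is therefore log-concave, under $\mathbb P$ and under $\widetilde{\mathbb P}$. Log-concave densities that converge weakly to a continuous density converge uniformly [4, Proposition 2]. Uniformity in $q$ follows by considering convergent sequences of values of $q$. ∎

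*Proof of Lemma 4.3.* Write $\bar\vartheta=\pi/2-\vartheta$. By Lemma 4.1, $b\ge c_0(\bar\vartheta+\varepsilon^{2/3})^{1/2}$. Let
$$\mu=2c_0\varepsilon^{-1/3},\qquad\mathsf V=\exp\big(\mu(\bar\vartheta+\varepsilon^{2/3})^{1/2}\big).$$
Then
$$\tfrac\varepsilon2\mathsf V''+b\,\mathsf V'\le\Big(-\frac{c_0\mu}2+\frac{\varepsilon^{1/3}\mu^2}8\Big)\mathsf V=-\frac{c_0\mu}4\,\mathsf V.$$
Hence $\widetilde{\mathbb E}\,e^{c_0\mu T/4}\le\exp(\mu\bar\vartheta_0^{1/2})$, which gives (4.2). The exceptional events below have probability $O(\varepsilon^\infty)$.

(G1) By (4.2), $T\le C$. We have $b\ge0$ everywhere and $b\ge c_1$ on $(0,\pi/3]$. We may assume that $\sqrt\varepsilon B_s\ge-c_1s/2$ for all $s\ge r$, and that $\sqrt\varepsilon|B_s|\le1/10$ for $s\le C$. Then $\vartheta_s\ge c_1s/2$ for $s\ge r$ until $\vartheta$ reaches $\pi/3$. Afterwards $\vartheta_s\ge\pi/3-1/5$.

(G2) Under (G1), the clock of $\beta$ between $s\geq r$ and $T$ is at most $C\varepsilon/s$. Apply the Gaussian maximal inequality on each dyadic interval of $[r,T]$.

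(G3) Apply (4.2) from the first time $\bar\vartheta=c'\varepsilon^{2/5}$, with $c'$ small. The remaining time is at most $\frac12\varepsilon^{1/5}$.

(G4) Fix $\delta>0$. Let $0\le\chi\le1$ be smooth, compactly supported in $(0,\pi/2)$, and equal to $1$ on $[\delta,\pi/2-\delta]$. Apply Itô's formula to a primitive of $\chi\sin\vartheta/\sqrt{2\kappa\cos\vartheta}$. By Lemma 4.1,
$$\int_0^T\chi(\vartheta_s)\sin\vartheta_s\,ds=\int_0^{\pi/2}\frac{\chi\sin\vartheta}{\sqrt{2\kappa\cos\vartheta}}\,d\vartheta+o(1)=\frac{2q}A+O(\sqrt\delta)+o(1).$$
The times with $\vartheta_s<\delta$ add at most $\delta T$. By (4.2), those with $\bar\vartheta_s<\delta$ add at most $C\sqrt\delta$. Letting $\delta\to0$ slowly enough keeps the exceptional probability $O(\varepsilon^{10})$. ∎

## 5 Flux through the equator: proof of Theorem 2.2

Start $X$ from the finite measure $u^*(x)\,dx$. Since $u^*P_s^+=e^{-\lambda_1s}u^*$, the Markov property gives
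$$\mathbb P_{u^*}(\sigma\in ds,\ X_\sigma\in dx,\ \sigma<\tau)=e^{-\lambda_1s}\,ds\,J(dx),$$
where $J$ is a finite measure on $\Sigma\cap\{|y|<1\}$. Stop the martingale $e^{\lambda_0s}\phi(X_s)\mathbf 1_{\tau>s}$ at $t\wedge\sigma$, integrate against $u^*$, and differentiate at $t=0$. This gives the exact identity
$$(\lambda_1-\lambda_0)\int_{\mathcal M^+}u^*\phi=\int\phi\,dJ.\tag{5.1}$$
It remains to determine $J$. Set
$$m_\varepsilon=\varepsilon^{5/2}e^{-A^2/\varepsilon},\qquad F_0(\xi,\zeta)=\frac{1+|\xi|}{1+|\zeta|}.$$

**Lemma 5.1 (Exit measure).** *We have $\int F_0\Psi\,dJ\le Cm_\varepsilon$. For every nonnegative $F\in C_c(\mathbb R^2)$,*
$$\frac1{m_\varepsilon}\int F(\xi,\zeta)\,\Psi\,dJ\longrightarrow2\pi A\iint F(\xi,\zeta)\,e^{-A^2\xi^2}\,\Theta(\zeta)\,d\xi\,d\zeta.$$

*Proof of Theorem 2.2.* The claims about $\varrho$ were proved in Proposition 3.2. By Proposition 2.4, $\phi/\Psi\to2\Theta$ locally uniformly in $(\xi,\zeta)$, and
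$$\frac{\phi}{F_0\Psi}\le\frac C{(1+|\xi|)(1+|\zeta|)}.$$
The right side vanishes at infinity. Lemma 5.1 therefore gives
$$\int\phi\,dJ\sim4\pi A\,m_\varepsilon\int e^{-A^2\xi^2}d\xi\int\Theta^2\,d\zeta=4\pi^{3/2}m_\varepsilon\int\Theta^2\,d\zeta.$$
Combine this with (5.1) and (2.1), noting that $5/2-2/3=11/6$. The value of $C_*$ follows from $\operatorname{Ai}(0)=3^{-2/3}/\Gamma(2/3)$ and $\Gamma(2/3)\Gamma(7/6)=2^{-1/3}\sqrt\pi\,\Gamma(4/3)$. ∎

*Proof of Lemma 5.1.* Let $\ell_s$ be the occupation density of $n_3$ at $0$, with respect to $ds$. For a start on $\Sigma$ and $s\le2r$, the short-time asymptotics of the density of $n_3$ and the Markov property give
$$\frac d{ds}\mathbb E\,\ell_s=\frac{1+o(1)}{\sqrt{2\pi\varepsilon s}},\qquad\mathbb E\,\ell_s^2\le2(\mathbb E\,\ell_s)^2.\tag{5.2}$$

**Step 1: A renewal relation.** By time reversal, the density of the unkilled process $X_s$ under $\mathbb P_{u^*}$ at $(y,\omega)\in\Sigma$ is $U_s(y,-\omega)$. The area element of $\mathbb S^2$ is $dn_3\,d\omega$. Hence, for continuous $\psi\ge0$ on $\Sigma$,
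$$\mathbb E_{u^*}\int_r^{2r}\psi(X_s)\,d\ell_s=\int_r^{2r}\!\!\int_\Sigma\psi(y,\omega)\,U_s(y,-\omega)\,dy\,d\omega\,ds.$$
Restrict the left side to $\{\sigma<\tau\}$ and apply the Markov property at $\sigma$. We obtain
$$\int\mathcal K\psi\,dJ\le\frac1r\int_r^{2r}\!\!\int_\Sigma\psi(y,\omega)\,U_s(y,-\omega)\,dy\,d\omega\,ds,\tag{5.3}$$
where
$$\mathcal K\psi(x)=\mathbb E_x\int_0^{2r}\psi(X_s)\,j(s)\,d\ell_s,\qquad j(s)=\frac1r\int_0^\infty e^{-\lambda_1t}\,\mathbf 1_{r\le s+t\le2r}\,dt.$$
Note that $0\le j\le1$, and $j=1+o(1)$ on $[0,r]$. Equality holds in (5.3) if $\psi$ is supported in $\{|y|\le1/2\}$, because a path that meets this set before time $2r$ has not yet touched the wall.

Take $\psi=F\Psi$. Reversing $\omega$ changes $(a,z)$ into $(-a,-z)$. We have $S(a)+S(-a)=A^2/(1-a^2)$ for $|a|\le2/3$, and $S(a)+S(-a)\ge A^2+ca^2$ for $|a|\le2$. Also $dy=\varepsilon^{5/6}d\xi\,d\zeta$. By Proposition 2.4, the right side of (5.3) is at most $Cm_\varepsilon$ for $F=F_0$. For $F\in C_c$, it equals
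$$m_\varepsilon\Big(2\pi\iint Fe^{-A^2\xi^2}\Theta\,d\xi\,d\zeta+o(1)\Big).\tag{5.4}$$

**Step 2: Upper bound on $J$.** Start from $x=(y,\omega)\in\Sigma$ with $|y|<1$. Suppose that $|n_{s'}-\omega|\le\delta$ for all $s'\le s$, and that $X_s\in\Sigma$, where $s\le2r$. The coordinates of $X_s$ then satisfy
$$a_s=a+s+O(\delta^2+|z|\delta+s\delta),\qquad z_s=z+O(\delta).\tag{5.5}$$

Let $\psi=F_0\Psi$, and consider the event $\{\sup_{s\le\varepsilon}|n_s-\omega|\le C_0\varepsilon\}$. Since $S$ is Lipschitz, (5.5) gives $\psi(X_s)\ge c\psi(x)$ on this event, whenever $s\le\varepsilon$ and $X_s\in\Sigma$. For $C_0$ large, (3.2) and (5.2) show that the expectation of $\ell_\varepsilon$ on this event is bounded below. Thus $\mathcal K\psi\ge c\psi$, and (5.3) gives $\int F_0\Psi\,dJ\le Cm_\varepsilon$.

**Step 3: Asymptotics of $J$.** Let $\psi=F\Psi$ with $F\in C_c$. We claim that, uniformly on $\Sigma\cap\{|y|<1\}$,
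$$\mathcal K\psi=A^{-1}\psi+o(1)\,F_0\Psi.\tag{5.6}$$
Let $\delta=\sup_{s\le2r}|n_s-\omega|$. We always have $\psi(X_s)\le C\Psi(x)e^{C(r+\delta)/\varepsilon}$ when $X_s\in\Sigma$. By (3.2), (5.2) and the Cauchy–Schwarz inequality, the event $\{\delta>\varepsilon^{4/5}\}$ contributes $O(\varepsilon^\infty)\Psi(x)$. This is negligible, since $F_0\ge c\varepsilon^{1/3}$.

Suppose now that $\delta\le\varepsilon^{4/5}$. If $(\xi,\zeta)$ lies outside a fixed large compact set, then $\psi(X_s)=\psi(x)=0$ by (5.5). Otherwise, (5.5) gives $a_s=a+s+o(\varepsilon)$. Since $S'(0)=A^2/2$ and $\sqrt\varepsilon\,r=o(\varepsilon)$,
$$\psi(X_s)=\Psi(x)\,e^{-A^2s/(2\varepsilon)}\big(F(\xi,\zeta)+o(1)\big).$$
By (5.2),
$$\mathbb E_x\int_0^{2r}e^{-A^2s/(2\varepsilon)}j(s)\,d\ell_s\longrightarrow\int_0^\infty\frac{e^{-A^2t/2}}{\sqrt{2\pi t}}\,dt=\frac1A.$$
This proves (5.6). Integrate it against $J$, and use Step 2, the equality case of (5.3), and (5.4). The lemma follows. ∎
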